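# A Short Proof for Differentially Private Range Subgraph Counting

Claude

*Autonomous unpublished manuscript*

## Abstract

Range subgraph counting asks for the number of copies of a fixed pattern among the vertices whose attributes lie in a query box. Chen, Bai and Peng (2026) proved that all such queries can be answered under edge differential privacy, with error equal to a private estimate of the local sensitivity times a factor that is polylogarithmic in fixed dimension. We give a short, self-contained proof of their theorem, with the same estimator and for all privacy parameters. An identity on binary prefixes replaces the range tree. A single likelihood ratio then establishes the privacy of the estimator and the answers together, without any composition theorem. We also give an elementary proof of their lower bound, which improves its factor $\log^{d-1}n$ to $\log^{d-1/2}n$ in constant dimension $d$.

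## 1 Introduction

Counts of small subgraphs are among the most studied statistics in private graph analysis (Nissim et al., 2007; Karwa et al., 2011; Nguyen et al., 2023). An *occurrence* of a pattern $H$ in a graph $G$ is a subgraph isomorphic to $H$, and $f_H(G)$ is the number of occurrences. An analyst may want this number for many subpopulations, such as all age groups. Deng et al. (2023) considered this problem in one dimension without privacy, and Chen et al. (2026) formulated it in general.

**Definition 1.1 (Range Subgraph Counting).** Fix a connected pattern $H$. The input is an $n$-vertex graph $G=(V,E)$, attributes $\mathbf a:V\to\mathbb R^d$, and a finite set $Q$ of boxes $q=\prod_{i=1}^d[\ell_i,r_i]$. Write $V_q=\{v:\mathbf a(v)\in q\}$ and $G_q=G[V_q]$. The task is to report $f_H(G_q)$ for every $q\in Q$.

**Privacy model.** Only $E$ is private. We write $G\sim G'$ when the two edge sets differ in one pair.

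**Definition 1.2 (Edge DP; Nissim et al., 2007).** An algorithm $\mathcal A$ is $(\varepsilon,\delta)$-DP if $\Pr[\mathcal A(G)\in S]\le e^\varepsilon\Pr[\mathcal A(G')\in S]+\delta$ whenever $G\sim G'$ and $S$ is measurable.

We abbreviate the private version of the problem to DPRSC.

### 1.1 Our contribution

Let $H$ have $h$ vertices and $m$ edges. We assume $m\ge1$ and $n\ge h$, since otherwise the answers do not depend on $E$. Put $L=\lceil\log_2(n+2)\rceil$. Section 2 recalls the global sensitivity $\mathrm{GS}_{f_H}$ and the estimate $\widetilde{\mathrm{HS}}_{f_H}(G)$ of the local sensitivity.

**Upper bound.** Our main contribution is a simpler proof of the following result, which is Theorem 1.3 of Chen et al. (2026) with explicit constants.

**Theorem 1.3 (Approximate DPRSC).** *For every $\varepsilon>0$ and $\delta\in(0,1)$, there is an $(\varepsilon,\delta)$-DP algorithm whose answers satisfy, with probability at least $1-1/n$,*
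$$
\max_{q\in Q}\bigl|\widetilde f_H(G_q)-f_H(G_q)\bigr|\le (m+1)\,\frac{\bigl|\widetilde{\mathrm{HS}}_{f_H}(G)\bigr|\,\sqrt{2\bigl(\varepsilon+2\ln(1/\delta)\bigr)\ln(n|Q|)}\;L^{2d}}{\varepsilon}.
$$
*It runs in time polynomial in $n$ and $|Q|$ when $d=O(\log n/\log\log n)$.*

Since $L^{2d}=2^{O(d)}\log^{2d}n$, this matches their bound, including the dependence of the constant on $d$.

**Lower bound.** By an independent argument, we recover their Theorem 1.4 with a better exponent in the first case.

**Theorem 1.4 (Lower Bound of DPRSC).** *Fix $\varepsilon>0$, $\delta\in[0,1)$ and $c>0$. For all large $n$ and every $K\ge n^c$, there are attributes and a set of $K$ queries with the following property. If an $(\varepsilon,\delta)$-DP algorithm has, on every graph, maximum error at most $\rho\cdot\mathrm{GS}_{f_H}$ with sufficiently large constant probability, then*

- *$\rho=\Omega(\log^{d-1/2}n)$ when $d=O(1)$;*
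- *$\rho=2^{\Omega(d)}$ when $d=O(\log n)$;*
- *$\rho=n^{\Omega(1)}$ when $d=\Omega(\log n)$.*

*The same holds with $|\widetilde{\mathrm{HS}}_{f_H}(G)|$, computed with any constant parameters, in place of $\mathrm{GS}_{f_H}$.*

### 1.2 Technical overview

The only earlier proof of Theorem 1.3 that we know is that of Chen et al. (2026). They map each occurrence to its $2d$ extreme ranks, store these points in a nested range tree, and add Laplace noise. Their analysis splits the tree into levels and applies advanced composition across the levels. It imports the privacy of $\widetilde{\mathrm{HS}}_{f_H}$ from Nguyen et al. (2023), joins the two stages by extending a hybrid argument of Karwa et al. (2011), and bounds the error by a concentration inequality for Laplace sums.

We keep the extreme ranks and the estimator, and simplify the rest in three ways.

1. Containment in a box is a product of $2d$ comparisons, and each comparison is the size of an intersection of two sets of binary prefixes. This gives the dyadic decomposition in closed form, with no tree to construct or analyze.
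2. We use Gaussian noise. The effect of an edge is then bounded by the Euclidean triangle inequality, and each query error is a single Gaussian variable given the estimate. This removes the levels, advanced composition and the concentration inequality.
3. Every released quantity, in the estimator as well as in the final step, has its noise scaled by the previously released quantity. The scales therefore cancel in the ratio of the joint densities. One calculation replaces both the imported privacy theorem and the hybrid argument.

For the lower bound, the original proof combines the discrepancy bounds of Matoušek and Nikolov (2015) and Chazelle and Lvov (2001) with an approximate linearization of $f_H$. We instead delete a private matching from a complete graph. Each count becomes a rapidly decreasing function of the number of deleted edges in the box, so it can be inverted. The two endpoints of an edge encode a point in dimension $2d$, and in that dimension the elementary Haar function argument of Roth (1954) covers all three regimes.

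Appendix A credits the remaining ingredients.

## 2 Preliminaries

**Tail bounds.** A variable $Z\sim\mathrm{Lap}(1)$ has density $e^{-|z|}/2$. For $t\ge0$ we use the standard facts
$$
\Pr[Z\le -t]=\tfrac12e^{-t},\qquad \Pr[\mathcal N(0,1)>t]\le\tfrac12e^{-t^2/2}.\tag{1}
$$

**Sensitivity.** For a set $S$ of vertex pairs, let $f_H(G,S)$ count the occurrences $J$ of $H$ in the complete graph on $V$ that satisfy $S\subseteq E(J)\subseteq E\cup S$. For $1\le k\le m$, put
$$
f^{(k)}(G)=\max_{|S|=k}f_H(G,S).
$$
Then $f^{(1)}(G)$ is the local sensitivity of $f_H$. Also $f^{(m)}(G)=1$, because an occurrence is determined by its edges. The global sensitivity $\mathrm{GS}_{f_H}$ is the number of occurrences through a given edge of $K_n$, so $f^{(k)}(G)\le \mathrm{GS}_{f_H}\le 2mn^{h-2}$.

**The estimator.** Given $\varepsilon'>0$ and $\delta'\in(0,1)$, draw independent $Z_k\sim\mathrm{Lap}(1)$ and define
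$$
Y_m=1,\qquad Y_k=f^{(k)}(G)+\frac{Y_{k+1}}{\varepsilon'}\bigl(\ln(1/\delta')+Z_k\bigr)\quad(k=m-1,\dots,1).\tag{2}
$$
Set $\widetilde{\mathrm{HS}}_{f_H}(G)=Y_1$. This is Algorithm 4 of Chen et al. (2026), adapted from Nguyen et al. (2023), with $\mathrm{Lap}(b)$ written as $b\cdot\mathrm{Lap}(1)$.

In Theorem 1.3 we take $\varepsilon'=\varepsilon/(m+1)$ and allow any $0<\delta'\le\delta/m$. This includes the parameters chosen by Chen et al. The estimate can be negative: for 2-stars in the empty graph, this happens with probability $\delta'/2$ for every $n$. Their bound must therefore also be read with an absolute value, which we have made explicit.

## 3 The Upper Bound

### 3.1 The algorithm

**Encoding comparisons.** View the integers $0,\dots,n+1$ as $L$-bit strings. For $j\in\{0,1\}$, let $P_j(x)$ be the set of strings $\omega$ such that $\omega$ followed by $j$ is a prefix of $x$. Then $|P_j(x)|\le L$ and
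$$
|P_0(x)\cap P_1(y)|=\mathbf 1[x<y].\tag{3}
$$
Indeed, only the longest common prefix of $x$ and $y$ can lie in the intersection, and it does so exactly when $x<y$.

**Encoding occurrences and queries.** For a vertex $v$, a box $q$ and $i\in[d]$, define the public integers
$$
s_i(v)=|\{u:a_i(u)\le a_i(v)\}|,\quad \alpha_i=|\{u:a_i(u)<\ell_i\}|,\quad \beta_i=1+|\{u:a_i(u)\le r_i\}|.
$$
Thus $v\in V_q$ if and only if $\alpha_i<s_i(v)<\beta_i$ for all $i$. To an occurrence $J$ and a box $q$ we assign the sets
$$
A_J=\prod_{i=1}^d\Bigl(P_1\bigl(\min_{v\in V(J)}s_i(v)\bigr)\times P_0\bigl(\max_{v\in V(J)}s_i(v)\bigr)\Bigr),\qquad
B_q=\prod_{i=1}^d\bigl(P_0(\alpha_i)\times P_1(\beta_i)\bigr).
$$
Both lie in the set $\mathcal I$ of $2d$-tuples of binary strings shorter than $L$, and both have at most $L^{2d}$ elements. Applying (3) to each factor gives $|A_J\cap B_q|=\mathbf 1[V(J)\subseteq V_q]$. Summing over the occurrences in $G$, we get
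$$
f_H(G_q)=\langle \mathbf w(G),\mathbf 1_{B_q}\rangle,\qquad\text{where }\ \mathbf w(G)=\sum_{J\text{ in }G}\mathbf 1_{A_J}\in\mathbb R^{\mathcal I}.\tag{4}
$$

> **Algorithm 1** (Gaussian Range Subgraph Counting)
>
> 1. Set $t=\sqrt{2\ln(1/\delta)}$ and $\sigma=L^d\sqrt{\varepsilon+t^2}/\varepsilon'$.
> 2. Compute $Y_1=\widetilde{\mathrm{HS}}_{f_H}(G)$ by (2).
> 3. Draw an independent standard Gaussian vector $\mathbf g\in\mathbb R^{\mathcal I}$ and set $\widetilde{\mathbf w}=\mathbf w(G)+\sigma Y_1\mathbf g$.
> 4. For each $q\in Q$, return $\widetilde f_H(G_q)=\langle\widetilde{\mathbf w},\mathbf 1_{B_q}\rangle$.

### 3.2 The analysis

**Privacy.** We first bound the effect of one edge.

**Lemma 3.1.** *If $G\sim G'$, then $\|\mathbf w(G)-\mathbf w(G')\|_2\le L^df^{(1)}(G)$, and $|f^{(k)}(G)-f^{(k)}(G')|\le f^{(k+1)}(G)$ for $1\le k<m$.*

*Proof.* Let the graphs differ in $e$. Up to sign, $\mathbf w(G)-\mathbf w(G')$ is a sum of $f_H(G,\{e\})$ vectors $\mathbf 1_{A_J}$, each of norm at most $L^d$. This proves the first claim.

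For $|S|=k$, the difference $|f_H(G,S)-f_H(G',S)|$ is zero if $e\in S$ and equals $f_H(G,S\cup\{e\})$ otherwise. Hence the two maxima over $S$ differ by at most $f^{(k+1)}(G)$. ∎

**Lemma 3.2.** *The transcript $T=(Y_{m-1},\dots,Y_1,\widetilde{\mathbf w})$ is $(\varepsilon,\delta)$-DP. Hence so is the output of Algorithm 1, which is a public function of $T$.*

*Proof.* Almost surely no $Y_k$ vanishes. Multiplying the conditional densities, and writing $y_m=1$, we see that on input $G$ the transcript has density
$$
p_G(y,\mathbf z)=C(y)\exp\left(-\sum_{k=1}^{m-1}\left|\frac{\varepsilon'\,(y_k-f^{(k)}(G))}{y_{k+1}}-\ln\frac1{\delta'}\right|-\frac{\|\mathbf z-\mathbf w(G)\|_2^2}{2\sigma^2y_1^2}\right),
$$
where $C(y)>0$ does not depend on $G$.

Fix $G'\sim G$, put $\Delta=\mathbf w(G)-\mathbf w(G')$, and draw $T$ on input $G$. Then $\widetilde{\mathbf w}-\mathbf w(G')=\sigma Y_1\mathbf g+\Delta$. Using the triangle inequality in the sum and expanding the square gives
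$$
\ln\frac{p_G(T)}{p_{G'}(T)}\le\sum_{k=1}^{m-1}\frac{\varepsilon'\,|f^{(k)}(G)-f^{(k)}(G')|}{|Y_{k+1}|}+\frac{\langle\mathbf g,\Delta\rangle}{\sigma Y_1}+\frac{\|\Delta\|_2^2}{2\sigma^2Y_1^2}.\tag{5}
$$

Let $\mathcal E$ be the event that $Z_k>-\ln(1/\delta')$ for all $k<m$ and $\langle\mathbf g,\Delta\rangle\le t\|\Delta\|_2$. By (1), it fails with probability at most $(m-1)\delta'/2+\delta/2\le\delta$.

On $\mathcal E$, downward induction in (2) gives $Y_k>0$ and $Y_k\ge f^{(k)}(G)$ for every $k$. By Lemma 3.1, each term of the sum in (5) is then at most $\varepsilon'$, and
$$
\frac{\|\Delta\|_2}{\sigma Y_1}\le\frac{L^d}{\sigma}=\frac{\varepsilon'}{\sqrt{\varepsilon+t^2}}.
$$
So the last two terms of (5) are also at most $\varepsilon'$ each, and the total is at most $(m+1)\varepsilon'=\varepsilon$. For every measurable $S$, it follows that
$$
\Pr_G[T\in S]\le\delta+\int_{S\cap\{p_G\le e^\varepsilon p_{G'}\}}p_G\le\delta+e^\varepsilon\Pr_{G'}[T\in S].\qquad∎
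$$

**Utility.** The error bound holds even after conditioning on the estimate.

**Lemma 3.3.** *With probability at least $1-1/n$, every answer has error at most $\sigma|Y_1|L^d\sqrt{2\ln(n|Q|)}$.*

*Proof.* By (4), the error on $q$ is $\sigma Y_1\langle\mathbf g,\mathbf 1_{B_q}\rangle$. Given $Y_1$, this is a centered Gaussian with standard deviation at most $\sigma|Y_1|L^d$. By (1), it violates the bound with probability at most $1/(n|Q|)$. Take a union bound over $Q$. ∎

**Complexity.** All the $f^{(k)}(G)$ can be found with $O(n^h)$ dictionary operations. For every occurrence $J$ in the complete graph and every $S$ with $E(J)\setminus E\subseteq S\subseteq E(J)$, increment a counter for $S$. Storing the nonzero entries of $\mathbf w(G)$ takes $O(f_H(G)L^{2d})$ further operations.

Each coordinate of $\mathbf g$ is sampled and saved when it is first read. A query therefore takes $2d$ binary searches in the sorted attributes and $O(L^{2d})$ dictionary operations. Finally, $L^{2d}=n^{O(1)}$ when $d=O(\log n/\log\log n)$.

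Lemmas 3.2 and 3.3, with the value of $\sigma$ substituted, complete the proof of Theorem 1.3.

## 4 The Lower Bound

All three cases of Theorem 1.4 come from the following inequality; Appendix B.2 gives the deduction.

**Theorem 4.1.** *Let $n\ge2h$, $K\ge4$, $k=\lfloor\log_4\min(n,K)\rfloor$ and $b\in[d]$. Put $\gamma=(1-\delta)/(1+e^\varepsilon)$. There are attributes and a set of $K$ queries with the following property. If an $(\varepsilon,\delta)$-DP algorithm has maximum error at most $\eta$ with probability at least $1-\gamma/2$ on every graph, then*
$$
\eta\ge c_H\,\gamma\left(\frac{k}{32b}\right)^{b-1/2}\mathrm{GS}_{f_H},
$$
*where $c_H>0$ depends only on $H$.*

It suffices to use $b$ dimensions and at most $K$ queries. The other coordinates can be set to zero, and extra queries can be added and ignored.

### 4.1 The reduction

Let $N=2^{k-1}$, and take points $p_1,\dots,p_N\in[0,1)^{2b}$, to be chosen below. For $z\in[0,1)^{2b}$, write $\chi_j(z)=\mathbf 1[p_j\le z\text{ coordinatewise}]$.

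**Graph construction.** For each $j$, create a vertex $u_j$ at $-(p_{j,1},\dots,p_{j,b})$ and a vertex $v_j$ at $(p_{j,b+1},\dots,p_{j,2b})$. Place the other $n-2N\ge n/2$ vertices at the origin. For $\mathbf x\in\{0,1\}^N$, let $G(\mathbf x)$ be the complete graph with the edge $u_jv_j$ deleted whenever $x_j=1$. Flipping one bit of $\mathbf x$ gives a neighboring graph.

**Queries.** The box $q(z)=\prod_{i=1}^b[-z_i,z_{b+i}]$ contains the origin. It contains both $u_j$ and $v_j$ exactly when $\chi_j(z)=1$. The number of deleted edges inside it is therefore
$$
\tau_{\mathbf x}(z)=\sum_jx_j\chi_j(z).
$$
Put $\kappa=\binom{n-2N}{h-2}$, so that $\kappa=\Omega(n^{h-2})=\Omega(\mathrm{GS}_{f_H})$.

**Lemma 4.2.** *An answer to $q(z)$ with error at most $\eta$ can be converted, without access to $\mathbf x$, into an estimate $\widehat\tau(z)$ of $\tau_{\mathbf x}(z)$ with error at most $2\eta/\kappa$.*

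*Proof.* The induced subgraph is a clique of known size minus a matching of size $\tau=\tau_{\mathbf x}(z)$. Its count is thus a known function $F(\tau)$ on the integers $0\le\tau\le\sum_j\chi_j(z)$.

An undeleted edge $u_jv_j$ and any $h-2$ of the other $n-2N$ vertices span an $h$-clique, which contains an occurrence through $u_jv_j$. Hence $F(\tau)-F(\tau+1)\ge\kappa$. Choose $\widehat\tau$ so that $F(\widehat\tau)$ is closest to the answer. Then $\kappa|\widehat\tau-\tau|\le|F(\widehat\tau)-F(\tau)|\le2\eta$. ∎

### 4.2 The analysis

We recover each bit with its own test function. Let $M=\binom{k+2b-1}{2b-1}$. The next lemma is proved in Appendix B.1.

**Lemma 4.3.** *There are points $p_1,\dots,p_N$, functions $\varphi_1,\dots,\varphi_N$, and a probability measure $\nu$ on at most $4^k$ points of $[0,1)^{2b}$ such that, in $L^2(\nu)$:*

1. *$\langle\varphi_i,\varphi_j\rangle=\langle\chi_i,\varphi_j\rangle=0$ for $i\ne j$;*
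2. *$\sum_j\|\varphi_j\|^2\le M$;*
3. *the numbers $\lambda_j=\langle\chi_j,\varphi_j\rangle$ are nonnegative, and $\Lambda=\sum_j\lambda_j\ge16^{-b}M/4$.*

*Proof of Theorem 4.1.* Draw $\mathbf x$ uniformly. Run the algorithm on $G(\mathbf x)$ with the queries $q(z)$, $z\in\operatorname{supp}\nu$, and form $\widehat\tau$ as in Lemma 4.2. Guess $\widehat x_j=1$ if $\langle\widehat\tau,\varphi_j\rangle>\lambda_j/2$, and $\widehat x_j=0$ otherwise. Let $X=\sum_{j:\widehat x_j\ne x_j}\lambda_j$.

Let $\pi_j=\Pr[\widehat x_j\ne x_j]$. Applying privacy to a flip of bit $j$ and averaging over $\mathbf x$ gives $1-\pi_j\le e^\varepsilon\pi_j+\delta$. Thus $\pi_j\ge\gamma$, and $\mathbb E X\ge\gamma\Lambda$.

Now put $\xi=\widehat\tau-\tau_{\mathbf x}$. Since $\langle\widehat\tau,\varphi_j\rangle=\lambda_jx_j+\langle\xi,\varphi_j\rangle$, a wrong guess requires $|\langle\xi,\varphi_j\rangle|\ge\lambda_j/2$. When all answers are accurate, Cauchy–Schwarz and orthogonality give, for suitable signs,
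$$
X\le2\sum_j|\langle\xi,\varphi_j\rangle|=2\Bigl\langle\xi,\sum_j\pm\varphi_j\Bigr\rangle\le\frac{4\eta\sqrt M}{\kappa}.
$$
In all cases $X\le\Lambda$. Hence $\gamma\Lambda\le\gamma\Lambda/2+4\eta\sqrt M/\kappa$. Using $M\ge(k/(2b))^{2b-1}$, we conclude that
$$
\eta\ge\frac{\gamma\kappa\Lambda}{8\sqrt M}\ge\frac{\gamma\kappa\sqrt M}{32\cdot16^b}\ge\frac{\gamma\kappa}{128}\left(\frac k{32b}\right)^{b-1/2}.\qquad∎
$$

## 5 Conclusion

The upper bound of Chen et al. (2026) follows from the prefix identity (3) and the likelihood ratio (5), and their lower bound follows from one orthogonality argument. For constant $d$, $\varepsilon$ and $\delta$ and polynomially many queries, the factors proved here are $\log^{2d+1/2}n$ and $\log^{d-1/2}n$, so a gap remains. We have not revisited their results on pure DP, on $d=1$ with polynomially small $\delta$, or their extensions for very large $d$.

## References

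- Andersson, J. D., Jain, P., and Sivakumar, S. Improved accuracy for private continual cardinality estimation in fully dynamic streams via matrix factorization. arXiv:2601.02257, 2026.
- Chan, T.-H. H., Shi, E., and Song, D. Private and continual release of statistics. *ACM TISSEC*, 2011.
- Chazelle, B. and Lvov, A. The discrepancy of boxes in higher dimension. *Discrete & Computational Geometry*, 2001.
- Chen, X., Bai, R., and Peng, P. Differentially private range subgraph counting. arXiv:2606.08179, 2026.
- Deng, S., Lu, S., and Tao, Y. Space-query tradeoffs in range subgraph counting and listing. *ICDT*, 2023.
- Dinur, I. and Nissim, K. Revealing information while preserving privacy. *PODS*, 2003.
- Dwork, C., Kenthapadi, K., McSherry, F., Mironov, I., and Naor, M. Our data, ourselves: Privacy via distributed noise generation. *EUROCRYPT*, 2006.
- Dwork, C., Naor, M., Pitassi, T., and Rothblum, G. N. Differential privacy under continual observation. *STOC*, 2010.
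- Dwork, C. and Yekhanin, S. New efficient attacks on statistical disclosure control mechanisms. *CRYPTO*, 2008.
- Karwa, V., Raskhodnikova, S., Smith, A., and Yaroslavtsev, G. Private analysis of graph structure. *PVLDB*, 2011.
- Li, C., Hay, M., Rastogi, V., Miklau, G., and McGregor, A. Optimizing linear counting queries under differential privacy. *PODS*, 2010.
- Lin, H.-Y. and Tzeng, W.-G. An efficient solution to the millionaires' problem based on homomorphic encryption. *ACNS*, 2005.
- Matoušek, J. and Nikolov, A. Combinatorial discrepancy for boxes via the $\gamma_2$ norm. *SoCG*, 2015.
- Muthukrishnan, S. and Nikolov, A. Optimal private halfspace counting via discrepancy. *STOC*, 2012.
- Nguyen, D., Halappanavar, M., Srinivasan, V., and Vullikanti, A. Faster approximate subgraph counts with privacy. *NeurIPS*, 2023.
- Nikolov, A., Talwar, K., and Zhang, L. The geometry of differential privacy: The sparse and approximate cases. *STOC*, 2013.
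- Nissim, K., Raskhodnikova, S., and Smith, A. Smooth sensitivity and sampling in private data analysis. *STOC*, 2007.
- Roth, K. F. On irregularities of distribution. *Mathematika*, 1954.

## Appendix A. Other Related Work

**DP subgraph counting.** Karwa et al. (2011) calibrated noise to a privately released bound on the local sensitivity. Nguyen et al. (2023) iterated this idea for general patterns. The second inequality of Lemma 3.1 is the property on which their recursion rests.

**DP range queries.** Identity (3) is the familiar prefix encoding of comparison, used for example by Lin and Tzeng (2005). It expresses the dyadic decomposition behind the binary tree mechanism (Dwork et al., 2010; Chan et al., 2011). Algorithm 1 is a factorization mechanism (Li et al., 2010; Nikolov et al., 2013) with Gaussian noise (Dwork et al., 2006) at a data-dependent scale. Bounding the tail of a likelihood ratio is the standard way to analyze such noise. Products of one-dimensional factorizations appear in Matoušek and Nikolov (2015), and Andersson et al. (2026) apply factorizations to triangle counts in streams.

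**DP lower bounds.** Reconstruction attacks are due to Dinur and Nissim (2003), and Dwork and Yekhanin (2008) decode with an orthogonal system. Muthukrishnan and Nikolov (2012) applied Roth's theorem to private point counting through hereditary discrepancy. Attaching a private matching to a clique that lies in every query is an idea of Chen et al. (2026). Our construction differs in completing the rest of the graph and in giving the two endpoints different attributes.

## Appendix B. Deferred Proofs from Section 4

### B.1 Proof of Lemma 4.3

We first work with Lebesgue measure. For a half-open dyadic interval $I\subseteq[0,1)$, let $\psi_I$ be $-1$ on its left half, $+1$ on its right half, and zero elsewhere. These functions are pairwise orthogonal. The integral $\int_s^1\psi_I$ is zero for $s\notin I$. For $s\in I$, it is the distance from $s$ to the nearer endpoint, whose average over $I$ is $|I|/4$.

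For a dyadic box $R=I_1\times\dots\times I_{2b}$, put $\psi_R(z)=\prod_i\psi_{I_i}(z_i)$. Taking products shows that:

- the $\psi_R$ are pairwise orthogonal, and $\|\psi_R\|^2=|R|$;
- $\langle\chi_j,\psi_R\rangle$ is nonnegative, vanishes if $p_j\notin R$, and has mean $16^{-b}|R|$ if $p_j$ is uniform in $R$.

There are $M2^k$ dyadic boxes of volume $2^{-k}$, since there are $M$ choices of side lengths. Let $\varphi_j$ be the sum of $\psi_R$ over those boxes of volume $2^{-k}$ that contain $p_j$ and no other $p_i$. Properties 1 and 2 and the inequalities $\lambda_j\ge0$ then hold for any choice of points.

Choose the points independently and uniformly. A given box of volume $2^{-k}$ contains exactly one of them with probability $N2^{-k}(1-2^{-k})^{N-1}\ge1/4$, and that point is then uniform in the box. Therefore
$$
\mathbb E\Lambda\ge M2^k\cdot\tfrac14\cdot16^{-b}2^{-k}=16^{-b}M/4.
$$
Fix points for which $\Lambda$ is at least this large.

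Finally, the vector $\bigl(\varphi_i(z)\varphi_j(z),\ \chi_i(z)\varphi_j(z)\bigr)_{i,j}\in\mathbb R^{2N^2}$ takes finitely many values. By Carathéodory's theorem, a point in the convex hull of a subset of $\mathbb R^D$ is a convex combination of at most $D+1$ of its elements. The mean of our vector is therefore a convex combination of its values at no more than $2N^2+1\le4^k$ points $z$. These points and coefficients define a measure $\nu$ that preserves every inner product in the statement. ∎

### B.2 Proof of Theorem 1.4

Here $k=\Theta(\log n)$ and $\gamma$ is a positive constant. If $d=O(1)$, apply Theorem 4.1 with $b=d$.

For the other two cases, take $b=\min(d,\lfloor k/64\rfloor)$. Then
$$
\left(\frac k{32b}\right)^{b-1/2}\ge2^{b-1}\sqrt{\frac k{32b}}=\Omega\bigl(2^{b/2}\sqrt k\bigr),
$$
so $\rho\ge2^{b/2}$ for large $n$. We have $b=\Omega(d)$ when $d=O(\log n)$, and $b=\Omega(\log n)$ when $d=\Omega(\log n)$.

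For the last assertion, (2) gives
$$
\mathbb E|Y_i|\le\mathrm{GS}_{f_H}+\frac{1+\ln(1/\delta')}{\varepsilon'}\,\mathbb E|Y_{i+1}|\qquad(1\le i<m).
$$
Hence $\mathbb E|Y_1|=O(\mathrm{GS}_{f_H})$ on every graph. By Markov's inequality, there is a constant $C$ such that $|Y_1|\le C\cdot\mathrm{GS}_{f_H}$ with probability at least $1-\gamma/4$. An algorithm with error at most $\rho|Y_1|$ with probability $1-\gamma/4$ therefore satisfies the hypothesis of Theorem 4.1 with $\eta=C\rho\cdot\mathrm{GS}_{f_H}$, and the same three bounds follow. ∎
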